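\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bn}{\mathbf n}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\title[Zero-count fluctuations with arbitrary coefficients]
{Zero-count fluctuations of Gaussian series\\ with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
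We characterize asymptotic normality of the number of zeros in a disk
for Gaussian entire functions $\sum a_n\xi_nz^n$, with no regularity
hypothesis on the coefficients $a_n$. After removing radii that carry an
arbitrarily small proportion of the zeros, the count is asymptotically
normal if and only if the maximal term is negligible compared with
$(\sum a_n^4r^{4n})^{1/4}$. At the same radii we find the order of the
variance. An example shows that some radii must be removed. These results
rest on a Lindeberg--Feller theorem for winding numbers of Gaussian Laurent
series, which also describes non-normal limits. It gives central limit
theorems without exceptional radii for log-concave coefficients and for
Hayman-admissible kernels. The proof combines a sumset bound for high
Wiener chaos, a contraction estimate valid for every spectrum, covering
arguments for convex functions, and a small-ball estimate on many circles
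at once.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(\xi_n)_{n\in\Z}$ be independent standard complex Gaussian variables.
Given numbers $a_n\ge0$, at least two of them nonzero, consider
\[
 f(z)=\sum_{n\in\Z}a_n\xi_nz^n,\qquad K(x)=\sum_{n\in\Z}a_n^2x^n,
\]
at radii $r>0$ such that $K$ converges near $r^2$. Let $W(r)$ be the
winding number of $f$ about the origin along $|z|=r$. For a Taylor series
it is the number of zeros in $|z|<r$. In general, differences of $W$ count
the zeros in annuli.

Limit theorems for these counts have been proved one model at a time.
Sodin and Tsirelson \cite{ST} and Nazarov and Sodin \cite{NS} establish
asymptotic normality for $K(x)=e^x$, and Peres and Vir\'ag \cite{PV} for
$K(x)=(1-x)^{-1}$. Buckley and Nishry \cite{BN} find that for
$K(x)=(1-x)^{-L}$ the limit is normal precisely when $L\ge1/2$. Zhu and Guo
\cite{ZG} treat the annular series $a_n^2=(1+q^{2n+1})^{-1}$ of Katori and
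Shirai \cite{KS}, in fixed and in thinning annuli. All these arguments use
the explicit kernel. We ask instead for which coefficient sequences the
count is asymptotically normal.

The answer involves the probability distribution
\[
 p_n=\frac{a_n^2r^{2n}}{K(r^2)},\qquad
 \mu=\sum_n np_n,\qquad \sigma^2=\sum_n(n-\mu)^2p_n,
\]
and the quantities
\[
 w_n=(n-\mu)p_n,\qquad V=\sum_nw_n^2,\qquad
 Q=\max_np_n,\qquad \Lambda=\frac{\max_nw_n^2}{V}.
\]
All of them depend on $r$, and $\E W=\mu$. Put $s^2=\Var W$ and
$\widehat W=(W-\mu)/s$. The non-normal limits that we identify have the form
\begin{equation}\label{eq:limitlaw}
 \tau Z+\sum_{j\ge1}\lambda_j(|\xi_j|^2-1),\qquad
 \tau^2+\sum_{j\ge1}\lambda_j^2=1,
\end{equation}
where $Z$ is a real standard normal variable independent of $(\xi_j)$.

\begin{theorem}[Normality criterion for entire functions]\label{thm:entire}
Let $f=\sum_{n\ge0}a_n\xi_nz^n$ be entire and not a polynomial, and let
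$0<\eta<1$. There is a Borel set $E\subset(0,\infty)$ such that
\begin{equation}\label{eq:small}
 \int_{E\cap(0,R]}d\mu(r)\le\eta\,\mu(R)
\end{equation}
for all large $R$ outside a set of finite logarithmic measure independent
of $\eta$, and such that the following hold.
\begin{enumerate}
\item[(i)] For $r\notin E$ we have $V\le\Var W\le C\eta^{-2}V$, with an
absolute constant $C$.
\item[(ii)] For every sequence $r_k\to\infty$ outside $E$,
\[
 \widehat W(r_k)\Longrightarrow\mathcal N(0,1)
 \quad\text{if and only if}\quad
 \max_na_nr_k^n=o\Bigl(\Bigl(\sum_na_n^4r_k^{4n}\Bigr)^{1/4}\Bigr).
\]
\item[(iii)] If $r_k\notin E$ and $Q(r_k)\to0$, every subsequential limit
law of $\widehat W(r_k)$ has the form \eqref{eq:limitlaw}.
\end{enumerate}
\end{theorem}

The integral in \eqref{eq:small} is the expected number of zeros in
$|z|\le R$ whose modulus lies in $E$. Thus the theorem describes the count
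at the radius of a typical zero. Proposition~\ref{prop:example} shows that
(ii) fails in general if no radii are removed.

Our second theorem concerns prescribed radii and allows the series to vary.
For $A\ge1$, call a radius \emph{$A$-tame} if
\begin{equation}\label{eq:tame}
 \sum_{|n-\mu|>A\sigma}(n-\mu)^2p_n\le\sigma^2/8.
\end{equation}
A bound on the kurtosis of $p$ suffices. The condition places no
restriction on gaps, oscillation or arithmetic structure of the
coefficients.

\begin{theorem}[Lindeberg--Feller theorem for windings]\label{thm:LF}
Fix $A\ge1$.
\begin{enumerate}
\item[(i)] At every $A$-tame radius of every Gaussian Laurent series,
$V\le\Var W\le CA^2V$, with an absolute constant $C$.
\item[(ii)] Consider a sequence of Gaussian Laurent series and $A$-tame radii
along which $Q\to0$. Put $\lambda_n=w_n/s$ and $\tau^2=1-\sum_n\lambda_n^2$.
For every $u\in\R$,
\begin{equation}\label{eq:cf}
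 \E e^{iu\widehat W}
 -e^{-\tau^2u^2/2}\prod_n\frac{e^{-iu\lambda_n}}{1-iu\lambda_n}
 \longrightarrow0.
\end{equation}
Every subsequential limit law of $\widehat W$ has the form
\eqref{eq:limitlaw}, and $\widehat W\Rightarrow\mathcal N(0,1)$ if and only
if $\Lambda\to0$.
\item[(iii)] Suppose that each series in the sequence comes with $J$ radii,
where $J$ is fixed, and that each of these is $A$-tame and satisfies $Q\to0$
and $\Lambda\to0$. Then every subsequential limit of
$(\widehat W(r_1),\dots,\widehat W(r_J))$ is a centered Gaussian vector.
\end{enumerate}
\end{theorem}

We record consequences that involve no exceptional radii. Call $(a_n)$
log-concave if its support is an interval and $a_n^2\ge a_{n-1}a_{n+1}$.
Hayman \cite[Theorem~I]{Hayman} proved that if $K$ is admissible in his
sense, then, as $r$ tends to the radius of convergence,
\begin{equation}\label{eq:hayman}
 \sigma\to\infty,\qquad
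 \sup_n\bigl|\sqrt{2\pi}\,\sigma p_n-e^{-(n-\mu)^2/(2\sigma^2)}\bigr|\to0.
\end{equation}

\begin{corollary}\label{cor:regular}
Consider a sequence of series and radii with $\sigma\to\infty$. If the
coefficient sequences are log-concave, then $\Var W\asymp\sigma$. If
\eqref{eq:hayman} holds, then $\Var W\sim\zeta(3/2)\sigma/(4\sqrt\pi)$.
In both cases $\widehat W\Rightarrow\mathcal N(0,1)$, and
Theorem~\ref{thm:LF}\textup{(iii)} applies to finite families of such radii.
\end{corollary}

\begin{corollary}\label{cor:disk}
Let $f=\sum_{n\ge0}a_n\xi_nz^n$ with $\sup_na_n<\infty$, and put
$H(N)=\sum_{n\le N}a_n^2$. Suppose that $H(2N)\le bH(N)$ and
$H(bN)\ge2H(N)$ for some $b\ge2$ and all large $N$. As $r\uparrow1$,
\[
 \widehat W\Longrightarrow\mathcal N(0,1)\ \text{ if }\sum a_n^4=\infty,
 \qquad
 \widehat W\xrightarrow{\ L^2\ }
 -\frac{\sum a_n^2(|\xi_n|^2-1)}{(\sum a_n^4)^{1/2}}
 \ \text{ if }\sum a_n^4<\infty.
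\]
\end{corollary}

The two corollaries contain the limit theorems of \cite{BN} for fixed $L>0$.
Corollary~\ref{cor:disk} also gives normality for $\sum\xi_nz^n$ summed over
the primes or over the squares. The Katori--Shirai coefficients are
log-concave. Their windings are therefore jointly asymptotically normal
whenever $\sigma\to\infty$, however $q$ and the radii vary. This includes
both regimes of \cite{ZG}, where the limiting covariances are also computed.

The closest earlier work on general coefficients is that of Kiro and Nishry
\cite{KN}. They bound the variance from above and below for arbitrary
Gaussian entire functions. For a class of admissible kernels they obtain the
variance asymptotic that appears in Corollary~\ref{cor:regular}. We know of
no earlier limit theorem for general coefficients. Feldheim \cite{Feldheim}
and Buckley and Feldheim \cite{BF} study related questions for a fixed
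stationary process on a growing interval. Our results give no rates of
convergence. When $Q$ stays bounded away from zero,
Theorem~\ref{thm:entire} excludes a normal limit but does not identify the
limit.

\subsection*{Outline of the proofs}

We follow \cite{ST,BN,ZG} in expanding $W-\mu$ into Wiener chaos and
truncating. The task is to do so without knowing the kernel. If $\phi$ is the
centered characteristic function of $p$, the component of order $2m$ has
variance
\[
 V_m=\frac1{2\pi}\int_0^{2\pi}|\phi'|^2|\phi|^{2m-2}\,d\theta\le V_1=V.
\]
High orders come from the set where $|\phi|$ is close to one, which may have
many components. Kneser's sumset inequality controls how fast this set
shrinks, as in Hal\'asz's method for concentration functions \cite{Halasz}.
Tameness forces $\phi'$ to be large next to it. Together these facts give
$\sum_{m>M}V_m\le CA^3M^{-1/2}V$.

For $m\ge2$, the kernel of the component of order $2m$ is supported on a
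single additive relation. Every matrix formed from it is therefore block
diagonal, and the blocks are estimated by a random walk computation. Once
$Q\to0$, these components are asymptotically Gaussian and independent of
the first one, which is $\sum w_n(|\xi_n|^2-1)$. This proves
Theorem~\ref{thm:LF}.

For an entire function, a partition argument shows that at the radius of a
typical zero both $p$ and its normalized square have exponential moments on
the scale $\sigma$. A covering argument shows that the square rarely
concentrates at $\mu$. These facts turn $\Lambda\to0$ into the criterion of
Theorem~\ref{thm:entire}.

It remains to exclude normality when $Q$ is not small. Then all chaos
components may be non-normal, and we argue differently. The count increases
with the radius, so normal laws at nearby radii have comparable variances.
If there are many such radii, a deviation of $L$ standard deviations makes
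$f$ very small on about $L$ weakly correlated circles. This has probability
at most $e^{-cL^3}$, which is too small for a normal law.

Section~\ref{sec:chaos} derives the expansion and Section~\ref{sec:tail}
bounds its tail. Section~\ref{sec:limit} proves Theorem~\ref{thm:LF}, and
Section~\ref{sec:typical} proves Theorem~\ref{thm:entire}.
Section~\ref{sec:examples} contains the corollaries and the example.
The letter $C$ denotes absolute constants unless stated otherwise.

\section{The chaos expansion of the winding number}\label{sec:chaos}

We regard all quantities as functions of $t=\log r^2$. With
$\psi(t)=\log K(e^t)$, we have $p_n=a_n^2e^{nt-\psi}$, $\mu=\psi'$ and
$\sigma^2=\psi''$. Integrals over $\T=\R/2\pi\Z$, and the measure $|\cdot|$
of its subsets, refer to normalized Haar measure. Put
\[
 f^*(t,\theta)=\sum_n\sqrt{p_n(t)}\,\xi_ne^{in\theta},\qquad
 Y(t)=\int_\T\log|f^*(t,\cdot)|^2.
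\]
Each $f^*(t,\theta)$ is a standard complex Gaussian variable. Hence
$Y(t)\in L^2$, and $\E Y(t)$ does not depend on $t$. By Jensen's formula,
$Y+\psi$ is convex, and its derivative is $W$ at circles free of zeros.

Let $X$ be a random integer with law $p$, and put $x=X-\mu$. Let $S_m$ and
$S_m'$ be independent random walks with step law $p$, started at zero.
We write $\mathbf P$ and $\mathbf E$ for these auxiliary variables, and set
$\phi(\theta)=\mathbf Ee^{i\theta x}$. The moduli $|\phi|$ and $|\phi'|$ are
$2\pi$-periodic. For $\bn\in\Z^m$, put $\Sigma\bn=\sum n_i$,
$p_\bn=\prod p_{n_i}$ and $\xi_\bn=\prod\xi_{n_i}$. Colons denote Wick
products \cite{Janson}.

The next lemma is known in various forms \cite{BN,KN,ZG}. The use of
convexity to justify the differentiation follows \cite{ZG}.

\begin{lemma}\label{lem:chaos}
Each fixed circle is almost surely free of zeros, $\E W=\mu$, and
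$W-\mu=\sum_{m\ge1}W_m$ in $L^2$. Here $W_m$ lies in the chaos of order $2m$:
\[
 W_m=\frac{(-1)^{m+1}}{m!}\sum_{\bn,\bn'\in\Z^m}g_m(\bn,\bn')
      \wick{\xi_\bn\overline{\xi_{\bn'}}},\qquad
 g_m(\bn,\bn')=\Bigl(\frac{\Sigma\bn}m-\mu\Bigr)
      \sqrt{p_\bn p_{\bn'}}\;\mathbf1_{\Sigma\bn=\Sigma\bn'}.
\]
In particular, $W_1=\sum_nw_n(|\xi_n|^2-1)$. Moreover,
\begin{equation}\label{eq:conv}
 (j/m-\mu)\,p^{*m}(j)=(w*p^{*(m-1)})(j),
\end{equation}
\begin{equation}\label{eq:Vm}
 V_m:=\E W_m^2=\|w*p^{*(m-1)}\|_2^2
 =\int_\T|\phi'|^2|\phi|^{2m-2}\le V_1=V.
\end{equation}
\end{lemma}

\begin{proof}
The difference quotients of $Y+\psi$ at $t$ are monotone and belong to
$L^2$. By dominated convergence, the one-sided derivatives exist in $L^2$,
and both have mean $\psi'(t)$. They are ordered, so they coincide almost
surely. Their difference is the number of zeros on the circle. Thus this
number vanishes, and $Y'(t)=W(t)-\mu(t)$ in $L^2$.

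For a standard complex Gaussian $\zeta$, we have in $L^2$
\cite[Lemma~2.1]{NS}
\[
 \log|\zeta|^2=\E\log|\zeta|^2
 +\sum_{m\ge1}\frac{(-1)^{m+1}}{m\,m!}\wick{\zeta^m\bar\zeta^m}.
\]
Integrating in $\theta$ shows that the projection of $Y(t)$ on the chaos of
order $2m$ has the form displayed for $W_m$, with kernel
$m^{-1}\sqrt{p_\bn p_{\bn'}}\,\mathbf1_{\Sigma\bn=\Sigma\bn'}$. For kernels
symmetric in $\bn$ and in $\bn'$, the $L^2$ norm of such an expression is
the $\ell^2$ norm of its kernel. Projections commute with the $L^2$
derivative, so the kernel may be differentiated entry by entry. Since
$p_n'=(n-\mu)p_n$, the result is $g_m$.

By exchangeability of the steps, both sides of \eqref{eq:conv} equal
$\mathbf E[S_1-\mu;S_m=j]$. Finally,
$\|g_m\|_2^2=\sum_j(j/m-\mu)^2p^{*m}(j)^2$, and Parseval's identity gives
\eqref{eq:Vm}.
\end{proof}

\section{Uniform bounds for high chaos}\label{sec:tail}

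\subsection{Near returns of the characteristic function}

Put
\[
 d(\theta)=(1-|\phi(\theta)|^2)^{1/2},\qquad
 B_\eps=\{\theta\in\T:d(\theta)\le\eps\}.
\]
The function $d$ has finitely many zeros on $\T$. It is subadditive, because
$2d(\theta)^2=\mathbf E|e^{i\theta(S_1-S_1')}-1|^2$. Also
$d^2=\mathbf E|e^{i\theta x}-\phi|^2$, so Cauchy--Schwarz gives
\begin{equation}\label{eq:phiprime}
 |\phi'|=|\mathbf E\,x(e^{i\theta x}-\phi)|\le\sigma d.
\end{equation}
Summing \eqref{eq:Vm}, we obtain for $M\ge0$
\begin{equation}\label{eq:tailformula}
 \sum_{m>M}V_m=\int_\T\frac{|\phi'|^2}{d^2}\,|\phi|^{2M}.
\end{equation}
In particular, at every radius,
\begin{equation}\label{eq:crude}
 V\le s^2\le\sigma^2.
\end{equation}

\begin{lemma}\label{lem:returns}
Suppose that the radius is $A$-tame, and put $\beta=1/(100A)$. Then
$|B_\beta|<1$ and $\sigma^2|B_\beta|\le2^{14}A^2V$.
\end{lemma}

\begin{proof}
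Let $\theta\in B_\beta$. Write
$-\phi''=\sigma^2\phi+\mathbf E\,x^2(e^{i\theta x}-\phi)$ and split the
expectation at $|x|=A\sigma$. Cauchy--Schwarz and \eqref{eq:tame} give
\[
 |\phi''(\theta)|\ge\sigma^2|\phi(\theta)|-A\sigma^2d(\theta)-\sigma^2/4
 \ge\sigma^2/2.
\]
For $0\le u\le u_0:=1/(8A\sigma)$, the same splitting gives
\[
 |\phi''(\theta+u)-\phi''(\theta)|\le uA\sigma^3+\sigma^2/4\le3\sigma^2/8.
\]
Integrating in $u$, we find
\begin{equation}\label{eq:jump}
 |\phi'(\theta+u_0)-\phi'(\theta)|\ge\frac{\sigma}{64A}.
\end{equation}
Hence $|\phi'(\theta)|^2+|\phi'(\theta+u_0)|^2\ge2^{-13}A^{-2}\sigma^2$ on
$B_\beta$. The integral of the left side over $\T$ is $2V$, which proves the
second assertion. At $\theta=0$, \eqref{eq:jump} and \eqref{eq:phiprime}
give $d(u_0)\ge1/(64A)>\beta$. Thus $B_\beta$ is a proper closed subset of
$\T$.
\end{proof}

\subsection{The chaos tail}

Kneser's inequality \cite{Kneser} states that nonempty compact sets
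$B,B'\subset\T$ satisfy $|B+B'|\ge\min(1,|B|+|B'|)$.

\begin{proposition}\label{prop:tail}
At an $A$-tame radius, $s^2\le CA^2V$, and
\[
 \sum_{m>M}V_m\le CA^3M^{-1/2}V\qquad(M\ge1).
\]
\end{proposition}

\begin{proof}
Use \eqref{eq:phiprime} on $B_\beta$ and $d>\beta$ on its complement.
Formula \eqref{eq:tailformula} gives
\begin{equation}\label{eq:split}
 \sum_{m>M}V_m\le\sigma^2\int_{B_\beta}e^{-Md^2}
                 +\beta^{-2}e^{-M\beta^2}V.
\end{equation}
For $M=0$, Lemma~\ref{lem:returns} yields $s^2\le CA^2V$.

Let $0<\eps\le\beta$ and $k=\lfloor\beta/\eps\rfloor$. By subadditivity, the
$k$-fold sumset of $B_\eps$ lies in $B_\beta$. Since $|B_\beta|<1$, Kneser's
inequality gives $k|B_\eps|\le|B_\beta|$. Consequently
$|B_{\min(\eps,\beta)}|\le2\eps|B_\beta|/\beta$ for every $\eps>0$, and
\[
 \int_{B_\beta}e^{-Md^2}
 =\int_0^\infty2M\eps e^{-M\eps^2}|B_{\min(\eps,\beta)}|\,d\eps
 \le\frac{\sqrt\pi\,|B_\beta|}{\beta\sqrt M}.
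\]
Insert this in \eqref{eq:split}, and use Lemma~\ref{lem:returns} and
$e^{-M\beta^2}\le\beta^{-1}M^{-1/2}$.
\end{proof}

\section{Limit laws at tame radii}\label{sec:limit}

\subsection{A contraction estimate for arbitrary spectra}

The following estimate does not require tameness.

\begin{lemma}\label{lem:flatten}
Let $m\ge2$. Divide the $2m$ arguments of $g_m$ into two nonempty groups,
and use them as row and column indices. The resulting matrix has operator
norm at most $(V\|p\|_2)^{1/2}$.
\end{lemma}

\begin{proof}
By symmetry, the row index is $(n_1,\dots,n_a;n_1',\dots,n_b')$, where
$(a,b)$ is neither $(0,0)$ nor $(m,m)$. An entry vanishes unless
\[
 \sum_{i\le a}n_i-\sum_{i\le b}n_i'=\sum_{i>b}n_i'-\sum_{i>a}n_i.
\]
The matrix is thus block diagonal, with blocks labelled by the common value
$k$ of the two sides. It suffices to bound the squared Hilbert--Schmidt norm
of each block. This equals
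\[
 \mathbf E\bigl[(S_m/m-\mu)^2;\,S_m=S_m',\,S_a-S_b'=k\bigr]
 =\sum_{i,j}U_a(i,j)U_b(i-k,j)\le\|U_a\|_2\|U_b\|_2,
\]
where $U_a(i,j)=|j/m-\mu|\,\mathbf P(S_a=i,S_m=j)$.

If $a\in\{0,m\}$, then $\|U_a\|_2^2=V_m\le V$. If $0<a<m$, write
\[
 \frac jm-\mu=\frac am\Bigl(\frac ia-\mu\Bigr)
             +\frac{m-a}m\Bigl(\frac{j-i}{m-a}-\mu\Bigr).
\]
Since $\mathbf P(S_a=i,S_m=j)=p^{*a}(i)p^{*(m-a)}(j-i)$, the triangle
inequality gives
\[
 \|U_a\|_2\le\frac am\sqrt{V_a}\,\|p^{*(m-a)}\|_2
  +\frac{m-a}m\|p^{*a}\|_2\sqrt{V_{m-a}}\le\sqrt V\,\|p\|_2.
\]
As $\|p\|_2\le1$, this settles all cases except $(a,b)=(m,0)$ and $(0,m)$.
In those cases the squared norm of a block is $(j/m-\mu)^2p^{*m}(j)^2$ for a
single $j$. By \eqref{eq:conv} and Cauchy--Schwarz, it is at most
$V\|p^{*(m-1)}\|_2^2\le V\|p\|_2$.
\end{proof}

We use two standard identities of Malliavin calculus
\cite[Chapters~2 and~6]{NP}. Let $\mathfrak H$ be the real Hilbert space
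spanned by the real and imaginary parts of the $\xi_n$. Write $I_a$ for the
multiple integral of order $a$, and $D$ for the derivative. For symmetric
tensors $G',G$ of orders $a\le b$,
\begin{equation}\label{eq:product}
 \langle DI_a(G'),DI_b(G)\rangle
 =ab\sum_{l=1}^a(l-1)!\binom{a-1}{l-1}\binom{b-1}{l-1}
   I_{a+b-2l}(G'\widetilde\otimes_lG),
\end{equation}
where $\widetilde\otimes_l$ is the symmetrized contraction of $l$ indices.
Also, for $F$ in the Sobolev space $\mathbb D^{1,2}$,
\begin{equation}\label{eq:ibp}
 \E[I_b(G)F]=b^{-1}\,\E\langle DI_b(G),DF\rangle.
\end{equation}

Let $\|G\|_*$ be the largest, over $1\le l<b$, of the operator norms of $G$
as a map $\mathfrak H^{\otimes l}\to\mathfrak H^{\otimes(b-l)}$. Then
\begin{equation}\label{eq:contraction}
 \|G'\widetilde\otimes_lG\|\le\|G'\|\,\|G\|_*\qquad(l\le a,\ l<b).
\end{equation}
The variables $\xi_n,\overline{\xi_n}$ form an orthonormal basis of the
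complexification of $\mathfrak H$. In this basis, the tensor of $W_m$ is the
symmetrization of $\pm g_m/m!$. By Lemma~\ref{lem:flatten} and the triangle
inequality, its $\|\cdot\|_*$ norm is at most $(V\|p\|_2)^{1/2}$ for $m\ge2$.

\subsection{Proof of the Lindeberg--Feller theorem}

The passage from small contractions to normality and independence is an
instance of the method of \cite{NP,NR}. We include the short argument.

\begin{proof}[Proof of Theorem~\ref{thm:LF}]
Part (i) follows from \eqref{eq:crude} and Proposition~\ref{prop:tail}.

Let $r_1,\dots,r_J$ be $A$-tame radii at which $Q\to0$. Fix real numbers
$c_j$ and put $F=\sum_jc_j\widehat W(r_j)$. Let $F_m=I_{2m}(G_m)$ be its
component of order $2m$. The norms $\|G_m\|$ are bounded. Since $s^2\ge V$
and $\|p\|_2^2\le Q$, we have $\|G_m\|_*\to0$ for each $m\ge2$.
Equations \eqref{eq:product} and \eqref{eq:contraction} give
\begin{equation}\label{eq:gamma}
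 \langle DF_m,DF_{m'}\rangle-2m\,\mathbf1_{m=m'}\,\E F_m^2
 \longrightarrow0\quad\text{in }L^2\qquad(m\ge2,\ m'\ge1).
\end{equation}

Fix $M\ge2$ and $u\in\R$. Put $R=\sum_{m=2}^MF_m$ and
$\chi(v)=\E e^{iuF_1+ivR}$. By \eqref{eq:ibp} and \eqref{eq:gamma},
\[
 \chi'(v)=-\sum_{m=2}^M\frac1{2m}
   \E\bigl[\langle DF_m,uDF_1+vDR\rangle e^{iuF_1+ivR}\bigr]
 =-v\,\E R^2\,\chi(v)+o(1),
\]
uniformly for $|v|\le|u|$. Hence $\chi(u)=e^{-u^2\E R^2/2}\chi(0)+o(1)$.
Proposition~\ref{prop:tail} bounds $\E(F-F_1-R)^2$ by
$CA^3(\sum|c_j|)^2M^{-1/2}$ along the whole sequence. Letting $M\to\infty$
afterwards, we obtain
\begin{equation}\label{eq:factor}
 \E e^{iuF}-e^{-u^2(\E F^2-\E F_1^2)/2}\,\E e^{iuF_1}\longrightarrow0.
\end{equation}
Here $F_1=\sum_n\lambda_n(|\xi_n|^2-1)$ with
$\lambda_n=\sum_jc_jw_n(r_j)/s(r_j)$. For $F=\widehat W$, this is
\eqref{eq:cf}.

The logarithm of $e^{-iu\lambda}/(1-iu\lambda)$ is
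$-u^2\lambda^2/2+O(|u\lambda|^3)$. If $\Lambda\to0$ at each radius, then
$\max|\lambda_n|\to0$, and \eqref{eq:factor} gives
$\E e^{iuF}-e^{-u^2\E F^2/2}\to0$. This proves (iii) and the sufficiency
in (ii).

Now let $F=\widehat W$, and arrange the $\lambda_n$ by decreasing modulus.
The $j$th has modulus at most $j^{-1/2}$. Along a subsequence each of them
converges, and the same logarithmic expansion shows that the limit law has
the form \eqref{eq:limitlaw}. Finally, at $u=1$ the squared modulus of the
second term in \eqref{eq:cf} equals
\[
 e^{-1}\prod_n\frac{e^{\lambda_n^2}}{1+\lambda_n^2}.
\]
Every factor is at least one. A standard normal limit therefore forces
$\max\lambda_n^2=\Lambda V/s^2\to0$. By (i), $\Lambda\to0$.
\end{proof}

\section{Typical radii of entire functions}\label{sec:typical}

In this section $f$ is as in Theorem~\ref{thm:entire}. Then $\mu$ is
positive, strictly increasing and unbounded on $\R$. Define
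\[
 \tilde\psi(t)=\log\sum_na_n^4e^{2nt},\qquad
 \tilde p_n=\frac{p_n^2}{\|p\|_2^2}=a_n^4e^{2nt-\tilde\psi},\qquad
 \tilde\mu=\sum_nn\tilde p_n=\tilde\psi'/2,
\]
and put $\Psi=\psi+\tilde\psi$. The criterion in
Theorem~\ref{thm:entire}(ii) says that $\rho:=\max_n\tilde p_n\to0$.
Let $\mm$ be the measure $d\mu=\sigma^2dt$, and write
$\mm_T(S)=\mm(S\cap(-\infty,T])$.

Call $T$ a \emph{Borel point} if $\mu(T)\ge1$ and
$\mu(T+2\mu(T)^{-1/2})\le2\mu(T)$. If $2^k\le\mu(T)<2^{k+1}$ with $k\ge0$,
and $T$ is not a Borel point, then $T$ lies within $2^{1-k/2}$ of
$\mu^{-1}(2^{k+1})$. Hence all large $T$ outside a set of finite Lebesgue
measure are Borel points. This is Borel's classical growth lemma.

We also use the following covering fact. Suppose that every point of a Borel
set $S$ lies in an open interval $I\subset(-\infty,T']$ with
$\mm(S\cap I)\le\eps\,\mm(I)$. Then
\begin{equation}\label{eq:cover}
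 \mm(S)\le2\eps\,\mu(T').
\end{equation}
Indeed, a compact subset of $S$ has a minimal finite cover by such
intervals, and no point lies in three of them.

\subsection{Exponential moments at most radii}

Define $h_\pm(t)>0$ by
\[
 h_\pm\,|\Psi'(t\pm h_\pm)-\Psi'(t)|=1.
\]
The product of the length of an interval and the increment of $\Psi'$ over
it is strictly monotone under inclusion. Therefore $t\mapsto t+h_+(t)$ is
increasing, with inverse $t\mapsto t-h_-(t)$. The partition in the next
proof resembles the one in Weidl's proof of the critical Lieb--Thirring
inequality \cite{Weidl}.

\begin{lemma}\label{lem:scale}
At every Borel point $T$,
\[
 \Psi'(T+h_+(T))\le C\mu(T),\qquad
 \int_{-\infty}^T(h_+^{-2}+h_-^{-2})\,dt\le C\mu(T).
\]
\end{lemma}

\begin{proof}
Write $N=\mu(T)$, $\delta=N^{-1/2}$ and $t=T+\delta$. We have
\[
 p_n(t)=p_n(t+\delta)e^{-n\delta+\psi(t+\delta)-\psi(t)}\le e^{-\delta(n-2N)}.
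\]
For $n>4N$, this gives $p_n(t)^2\le e^{-\delta n}\le e^{-2\sqrt n}$.
By Markov's inequality, $p(t)$ has mass at least $1/2$ on $[0,4N]$, so
$\|p(t)\|_2^2\ge1/(16N+4)$. Hence
\[
 \tilde\mu(t)\le4N+(16N+4)\sum_{n\ge1}ne^{-2\sqrt n}\le CN,
\]
and $\Psi'(T+\delta)\le CN$. Considering the cases $h_+(T)\le\delta$ and
$h_+(T)>\delta$, we get
$\Psi'(T+h_+(T))\le\Psi'(T+\delta)+1/\delta\le CN$.

Define $(t_j)_{j\in\Z}$ by $t_0=T$ and $t_{j+1}=t_j+h_+(t_j)$. Put
\[
 m_j=\Psi'(t_{j+1})-\Psi'(t_j)=(t_{j+1}-t_j)^{-1}.
\]
Then $\sum_{j\le0}m_j\le\Psi'(t_1)\le CN$, and in particular
$t_j\to-\infty$ as $j\to-\infty$. For $u\in[t_j,t_{j+1}]$, the point
$u+h_+(u)$ lies in $[t_{j+1},t_{j+2}]$. Thus
\[
 h_+(u)\ge\max\{t_{j+1}-u,\ (m_j+m_{j+1})^{-1}\},\qquad
 \int_{t_j}^{t_{j+1}}h_+^{-2}\,du\le2(m_j+m_{j+1}).
\]
In the same way, the integral of $h_-^{-2}$ is at most $2(m_{j-1}+m_j)$.
Sum over $j\le-1$.
\end{proof}

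Fix $A\ge1$. Call $t$ \emph{regular} if $h_\pm(t)\ge1/(A\sigma(t))$ for both
signs. At any other point, $\sigma^2\le A^{-2}(h_+^{-2}+h_-^{-2})$.
Lemma~\ref{lem:scale} therefore gives, at every Borel point $T$,
\begin{equation}\label{eq:irregular}
 \mm_T\{t:t\text{ is not regular}\}\le CA^{-2}\mu(T).
\end{equation}

\begin{lemma}\label{lem:local}
Let $t$ be regular and $h=1/(A\sigma(t))$. For $|u|\le h$,
\begin{equation}\label{eq:expmoments}
 \sum_np_ne^{u(n-\mu)}\le e,\qquad
 \sum_n\tilde p_ne^{2u(n-\tilde\mu)}\le e.
\end{equation}
The fourth central moments of $p$ and $\tilde p$ are at most $CA^4\sigma^4$,
and the radius is $CA^2$-tame. There is an absolute constant
$c_0\in(0,1/2]$ such that
\begin{equation}\label{eq:comparable}
 \tfrac12\sigma^2(t)\le\sigma^2(t+u)\le2\sigma^2(t)
 \qquad\text{for }|u|\le\ell(t):=\frac{c_0}{A^3\sigma(t)}.
\end{equation}
\end{lemma}

\begin{proof}
The logarithms of the two sums are $\psi(t+u)-\psi(t)-u\psi'(t)$ and the
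same expression for $\tilde\psi$. By convexity, each is at most
$|u|\,|\Psi'(t+u)-\Psi'(t)|\le1$. The fourth moment bounds follow, and
Markov's inequality then gives tameness.

By Jensen's inequality, $p_n(t+u)\le p_n(t)e^{u(n-\mu(t))}$. For
$|u|\le h/2$, \eqref{eq:expmoments} therefore bounds
$\sum_n|n-\mu(t)|^3p_n(t+u)$ by $Ch^{-3}$. The derivative of $\sigma^2$ is
the third central moment, so its modulus at $t+u$ is at most
$CA^3\sigma^3(t)$. This proves \eqref{eq:comparable}.
\end{proof}

\subsection{Concentration at the mean is rare}

For $0<\alpha\le1$ and $\eps>0$, let $\mathcal C(\alpha,\eps)$ be the set of
regular $t$ at which
\[
 \sum_{|n-\mu|\le\eps\sigma}\tilde p_n\ge\alpha.
\]

\begin{lemma}\label{lem:center}
At every Borel point $T$,
$\mm_T(\mathcal C(\alpha,\eps))\le CA^3\eps\alpha^{-2}\mu(T)$.
\end{lemma}

\begin{proof}
Fix $t\le T$ in $\mathcal C=\mathcal C(\alpha,\eps)$. Write
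$\sigma=\sigma(t)$ and $I=(t-\ell(t),t+\ell(t))$. By \eqref{eq:comparable},
$\mm(I)\ge c_0\sigma/A^3$. Let $t'=t+u\in\mathcal C\cap I$. Then
$\sigma(t')\le2\sigma$ and
$\tilde p_n(t')\le\tilde p_n(t)e^{2u(n-\tilde\mu(t))}$.
Cauchy--Schwarz and \eqref{eq:expmoments}, applied with $2u$, give
\[
 \alpha^2\le e\,P(\mu(t')),\qquad\text{where}\quad
 P(y)=\sum_{|n-y|\le2\eps\sigma}\tilde p_n(t).
\]
Since $\int_\R P(y)\,dy=4\eps\sigma$, the values $\mu(t')$ lie in a set of
Lebesgue measure at most $4e\eps\sigma/\alpha^2$. Hence
$\mm(\mathcal C\cap I)\le CA^3\eps\alpha^{-2}\mm(I)$. All the intervals $I$
lie to the left of $T'=T+h_+(T)$, and $\mu(T')\le C\mu(T)$ by
Lemma~\ref{lem:scale}. Apply \eqref{eq:cover}.
\end{proof}

\subsection{Large fluctuations are rarely normal}

Let $\Phi$ be the standard normal distribution function, and put
$\Delta(t)=\sup_y|\Prob(\widehat W(t)\le y)-\Phi(y)|$. The next proof uses
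negative moments of $|f^*|$, as in Sodin's proof of Offord's estimate
\cite{Sodin}, but on many circles simultaneously.

\begin{proposition}\label{prop:atomic}
Given $0<\alpha\le1$ and $\eps>0$, there is $\delta=\delta(A,\alpha,\eps)>0$
such that the set
\[
 \mathcal S(\alpha,\delta)
 =\{t\text{ regular}:s(t)\ge\alpha\sigma(t),\ \Delta(t)\le\delta\}
\]
satisfies $\mm_T(\mathcal S(\alpha,\delta))\le\eps\mu(T)$ for every $T$.
\end{proposition}

\begin{proof}
Below, $c_1,c_2,\dots$ are positive constants depending only on $A$,
$\alpha$ and $\eps$. Let $L$ be large in terms of these parameters. Set
$\delta=\Phi(-3L)/4$ and $\mathcal S=\mathcal S(\alpha,\delta)$. Fix
$t_0\in\mathcal S$, write $\mu_0=\mu(t_0)$ and $s_0=s(t_0)$, and let
\[
 I=\{t\ge t_0:\mu(t)\le\mu_0+Ls_0\},\qquad\mm(I)=Ls_0.
\]
We claim that
\begin{equation}\label{eq:claim}
 \mm(\mathcal S\cap I)\le\eps\,\mm(I)/5.
\end{equation}
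This suffices. Indeed, $W\ge0$ gives $\Phi(-\mu_0/s_0)\le\delta$, and so
$\mu_0>Ls_0$. For $t_0\le T$, we thus have $\mu<2\mu(T)$ on $I$. Enlarge $I$
slightly to an open interval and apply \eqref{eq:cover} with $\eps/4$ and
$T'=\mu^{-1}(2\mu(T))$.

\medskip\noindent\textit{Comparison of variances.}
Let $t\in\mathcal S\cap I$, so that $W(t)\ge W(t_0)$. If $s(t)>2s_0$, then
$y=\mu(t)-2Ls(t)$ is less than $\mu_0-3Ls_0$, and
\[
 \Phi(-2L)-\delta\le\Prob(W(t)\le y)\le\Prob(W(t_0)\le y)
 \le\Phi(-3L)+\delta.
\]
If $s(t)<s_0/2$, then $y=\mu_0+3Ls_0$ exceeds $\mu(t)+4Ls(t)$, and
\[
 \Phi(-3L)-\delta\le\Prob(W(t_0)>y)\le\Prob(W(t)>y)\le\Phi(-4L)+\delta.
\]
Both are impossible for large $L$. With \eqref{eq:crude}, we conclude that
$s_0/2\le\sigma(t)\le2s_0/\alpha$. Put $c_1=c_0\alpha/(2A^3)$ and
$\ell_0=c_1/s_0$. By \eqref{eq:comparable},
\begin{equation}\label{eq:window}
 s_0^2/8\le\sigma^2(u)\le8s_0^2/\alpha^2
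 \qquad\text{whenever }t\in\mathcal S\cap I,\ |u-t|\le\ell_0.
\end{equation}

\medskip\noindent\textit{Weakly correlated circles.}
Suppose that \eqref{eq:claim} fails. Take a maximal subset
$u_1<u_2<\cdots$ of $\mathcal S\cap I$ with gaps at least $\ell_0$. The
intervals $[u_i-\ell_0,u_i+\ell_0]$ cover $\mathcal S\cap I$, and each has
mass at most $16c_1s_0/\alpha^2$. There are therefore at least $c_2L$ points.
For $t<t'$ and any angles,
\begin{align*}
 |\E f^*(t,\theta)\overline{f^*(t',\theta')}|
 &\le\exp\Bigl(\psi\Bigl(\frac{t+t'}2\Bigr)-\frac{\psi(t)+\psi(t')}2\Bigr)\\
 &=\exp\Bigl(-\frac12\int_t^{t'}\min(u-t,t'-u)\,\sigma^2(u)\,du\Bigr).
\end{align*}
Take $t=u_i$ and $t'=u_j$. By \eqref{eq:window}, each interval
$[u_l,u_l+\ell_0]$ with $i<l\le j-2$ contributes at least $c_1^2/8$ to the
integral. The correlation is thus at most $e^{-c_3(j-i-2)}$.

Keep every $l_0$th point, with $l_0$ a large constant depending on $c_3$.
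We obtain points $t_1<\dots<t_k$ of $I$, with $k\ge c_4L$ and gaps at least
$\ell_0$. For all angles, the off-diagonal entries in each row of the
covariance matrix of $(f^*(t_j,\theta_j))_{j\le k}$ have moduli summing to
at most $1/2$. That matrix is then at least half the identity. So the vector
is distributed as $2^{-1/2}(\xi_1,\dots,\xi_k)$ plus an independent vector.
As $\sup_{z\in\mathbb C}\E|2^{-1/2}\xi_1+z|^{-1}<\infty$, it follows that
$\E\prod_j|f^*(t_j,\theta_j)|^{-1}\le C^k$. Jensen's inequality on each
circle now gives
\begin{equation}\label{eq:negative}
 \E\exp\Bigl(-\frac12\sum_{j\le k}Y(t_j)\Bigr)\le C^k.
\end{equation}
It also gives $\E\exp(e^{Y(t_k)}/2)\le\E e^{|\xi_1|^2/2}=2$, whence
\begin{equation}\label{eq:positive}
 \Prob(Y(t_k)>3\log L)\le2e^{-L^3/2}.
\end{equation}

\medskip\noindent\textit{The upper tail of the count.}
On the event $\mathcal E=\{W(t_0)>\mu_0+2Ls_0\}$, monotonicity gives
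$Y'=W-\mu\ge Ls_0$ almost everywhere on $I$. Hence
$Y(t_j)\le Y(t_k)-c_1L(k-j)$. If also $Y(t_k)\le3\log L$, then
\[
 \sum_{j\le k}Y(t_j)\le3k\log L-c_1Lk(k-1)/2.
\]
By \eqref{eq:negative}, \eqref{eq:positive} and $k\ge c_4L$, we have for
large $L$
\[
 \Prob(\mathcal E)\le2e^{-L^3/2}+C^kL^{3k/2}e^{-c_1Lk(k-1)/4}\le e^{-c_5L^3}.
\]
But $\Prob(\mathcal E)\ge\Phi(-2L)-\delta\ge e^{-3L^2}$. This contradiction
proves \eqref{eq:claim}.
\end{proof}

\subsection{Proof of the normality criterion}

\begin{proof}[Proof of Theorem~\ref{thm:entire}]
Take $A=C\eta^{-1/2}$ so that the right side of \eqref{eq:irregular} is at
most $\eta\mu(T)/3$. By Lemma~\ref{lem:center} and
Proposition~\ref{prop:atomic}, we can choose $\eps_j,\delta_j>0$ so that each
of the sets $\mathcal C(1/j,\eps_j)$ and $\mathcal S(1/j,\delta_j)$ has
$\mm_T$-measure at most $2^{-j}\eta\mu(T)/3$ at every Borel point $T$.
Let $E$ consist of the radii for which $t$ is not regular or belongs to one
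of these sets for some $j\ge1$. Then \eqref{eq:small} holds whenever
$\log R^2$ is a Borel point.

Radii outside $E$ are $CA^2$-tame by Lemma~\ref{lem:local}. Parts (i) and
(iii) therefore follow from Theorem~\ref{thm:LF}. For part (ii), put
\[
 v=\sum_n(n-\mu)^2\tilde p_n=(\tilde\mu-\mu)^2+\sum_n(n-\tilde\mu)^2\tilde p_n,
 \qquad\text{so that}\quad
 \Lambda=\frac{\max_n(n-\mu)^2\tilde p_n}v.
\]

Outside $\mathcal C(1/2,\eps_2)$ we have $v\ge\eps_2^2\sigma^2/2$.
The fourth moment bound for $\tilde p$ gives
\[
 (n-\mu)^2\tilde p_n
 \le2(\tilde\mu-\mu)^2\rho+2\bigl(\rho\,(n-\tilde\mu)^4\tilde p_n\bigr)^{1/2}
 \le2v\rho+CA^2\sigma^2\sqrt\rho.
\]
Thus $\rho\to0$ implies $\Lambda\to0$. It also implies $Q\to0$, since
$Q^2=\rho\|p\|_2^2\le\rho Q$. Theorem~\ref{thm:LF} gives the normal limit.

Conversely, suppose that $\widehat W\Rightarrow\mathcal N(0,1)$ along a
sequence outside $E$, and that $\rho\ge1/j$ along a subsequence, for a fixed
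$j$. Restrict to that subsequence, and let $\nu$ be an index maximizing
$p_n$. Since $t\notin\mathcal C(1/j,\eps_j)$,
\begin{equation}\label{eq:offcenter}
 |\nu-\mu|>\eps_j\sigma.
\end{equation}
The variance of $\tilde p$ is at most $CA^2\sigma^2$, and hence
$(\nu-\tilde\mu)^2\le CjA^2\sigma^2$. Therefore
\[
 v\le2(\nu-\mu)^2+CjA^2\sigma^2\le(2+CjA^2\eps_j^{-2})(\nu-\mu)^2,
\]
and $\Lambda\ge(\nu-\mu)^2/(jv)$ is bounded away from zero. By
Theorem~\ref{thm:LF}(ii), no further subsequence has $Q\to0$. So $Q$ is
bounded away from zero. By \eqref{eq:crude} and \eqref{eq:offcenter},
\[
 s\ge|w_\nu|\ge\eps_jQ\sigma\ge\sigma/i
\]
for some fixed integer $i$. Convergence to the normal law gives
$\Delta\to0$. Thus $t$ eventually belongs to $\mathcal S(1/i,\delta_i)$,
contrary to the definition of $E$.
\end{proof}

\section{Regular coefficients and an exceptional example}\label{sec:examples}

\subsection{Log-concave and admissible series}

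\begin{proof}[Proof of Corollary~\ref{cor:regular}]
We first check that $Q=O(1/\sigma)$ and that $x^2/\sigma^2$ is uniformly
integrable. Under \eqref{eq:hayman}, the first property is immediate. The
second holds because $x/\sigma$ has variance one and converges in law to a
standard normal variable.

In the log-concave case, let $p_\nu=Q$ and $k=\lceil e/Q\rceil\le4/Q$.
Unimodality and $\sum p_n=1$ give $p_{\nu\pm k}\le Q/e$. Log-concavity then
gives $p_n\le Qe^{1-|n-\nu|/k}$. Hence $\mathbf Ex^4\le CQ^{-4}$, and in
particular $Q\le C/\sigma$. Chebyshev's inequality gives
$Q(4\sigma+1)\ge3/4$, so $\mathbf Ex^4\le C\sigma^4$ when $\sigma\ge1$.

In both cases the radii are eventually $A$-tame for a fixed $A$. We have
$V\le Q\sigma^2=O(\sigma)$. Cauchy--Schwarz gives
\[
 (7\sigma^2/8)^2\le\Bigl(\sum_{|n-\mu|\le A\sigma}(n-\mu)w_n\Bigr)^2
 \le A^2\sigma^2(2A\sigma+1)V,
\]
so $s^2\asymp V\asymp\sigma$. For every $B>0$,
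\[
 \max_nw_n^2\le B^2\sigma^2Q^2+Q\,\mathbf E[x^2;|x|>B\sigma].
\]
By uniform integrability this is $o(\sigma)$ as $\sigma\to\infty$ and then
$B\to\infty$. Thus $\Lambda\to0$, and Theorem~\ref{thm:LF} applies.

Now assume \eqref{eq:hayman}. Riemann sums for $|n-\mu|\le B\sigma$, and the
bound $Q\,\mathbf E[x^2;|x|>B\sigma]$ for the remaining terms, give
$V/\sigma\to1/(4\sqrt\pi)$. By \eqref{eq:Vm},
\[
 \frac{V_m}\sigma=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}
   |\sigma^{-1}\phi'(y/\sigma)|^2|\phi(y/\sigma)|^{2m-2}\,dy.
\]
The integrand tends to $y^2e^{-my^2}$ pointwise. For $m=1$ the integrals
also converge to the integral of the limit, so the convergence holds in
$L^1$ by Scheff\'e's lemma. Since $|\phi|\le1$, it holds in $L^1$ for every
$m$. Hence $V_m/\sigma\to m^{-3/2}/(4\sqrt\pi)$, and
Proposition~\ref{prop:tail} allows us to sum over $m$.
\end{proof}

\subsection{Bounded coefficients in the disk}

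\begin{proof}[Proof of Corollary~\ref{cor:disk}]
Here constants may depend on $(a_n)$. Write $r^2=e^{-1/N}$. The bound
$H(2N)\le bH(N)$ gives $K(r^2)\asymp H(N)$ and $\mathbf EX^4=O(N^4)$.
Since $H(2bN)-H(2N)\ge H(N)$, both $[0,N]$ and $(2N,2bN]$ have $p$-mass
bounded away from zero. Hence $\mu\asymp\sigma\asymp N$, and the radii are
$A$-tame for a fixed $A$. Also $Q=O(1/H(N))\to0$. Put
\[
 y_n=K(r^2)w_n/\mu=(n/\mu-1)e^{-n/N}a_n^2.
\]
Then $|y_n|\le Ca_n^2$, and $y_n\to-a_n^2$ for each $n$.

If $\sum a_n^4=\infty$, then $\|y\|_2\to\infty$ by Fatou's lemma, while
$\max|y_n|$ stays bounded. So $\Lambda\to0$, and Theorem~\ref{thm:LF} applies.

If $\sum a_n^4<\infty$, then $y\to(-a_n^2)_n$ in $\ell^2$. Approximate the
limit by finitely supported sequences, and use $\|p\|_1=1$ and
$\|p\|_2\to0$. This gives $\|y*p\|_2\to0$. By \eqref{eq:Vm},
$V_m\le V_2=o(V)$ for $m\ge2$. Proposition~\ref{prop:tail} now yields
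$s^2\sim V$. Thus $\widehat W-W_1/\sqrt V\to0$ in $L^2$, and
$W_1/\sqrt V=\sum y_n(|\xi_n|^2-1)/\|y\|_2$ has the stated limit.
\end{proof}

\subsection{Exceptional radii cannot be avoided}

\begin{proposition}\label{prop:example}
There are a Gaussian entire function and radii $r_k\to\infty$ such that
$\rho(r_k)\to0$, but $\widehat W(r_k)$ does not converge to a standard
normal law.
\end{proposition}

\begin{proof}
The minimum of $|\sum_{j<k}\xi_jz^j|$ over $|z|=1$, with $j\ge0$, is almost
surely positive. Choose $0<\eps_k<2^{-k}$ so that it exceeds $5k\eps_k$ with
probability at least $1-1/k$. We construct $f=\sum_{k\ge1}f_k$ from blocks
\[
 f_k(z)=b_k\sum_{j=0}^{k-1}\xi_{N_k+j}(z/r_k)^{N_k+j}.
\]
Start with $N_1=0$ and $r_1=b_1=1$. Take an integer
$N_{k+1}\ge N_k+k^4\eps_k^{-2}$, and set
$b_{k+1}=\eps_kb_k(r_{k+1}/r_k)^{N_{k+1}}$. Choose $r_{k+1}\ge2r_k$ so large
that $\sum_{n<N_{k+1}}a_nr_{k+1}^n\le\eps_{k+1}b_{k+1}$.

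Consider the terms $a_nr_k^n$. The first term of block $k+1$ is $\eps_kb_k$.
The first terms of the later blocks decrease at least by half each time, and
so do the terms within each block after the $k$th. The terms outside block
$k$ therefore sum to at most $5\eps_kb_k$. It follows that $f$ is entire and
that $\rho(r_k)\le1/k$ for large $k$. By Markov's inequality and Rouch\'e's
theorem, $N_k\le W(r_k)<N_k+k$ with probability at least $1-2/k$.

For large $k$, both $p_{N_k}$ and $p_{N_{k+1}}$ are at least
$\eps_k^2/(k+1)$. One of these two indices is at distance at least
$k^4\eps_k^{-2}/2$ from $\mu$. Hence $s\ge\sqrt V\ge k^3/4$. With
probability tending to one, $\widehat W(r_k)$ thus lies in a deterministic
interval of length $4/k^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} J.~Buckley and N.~Feldheim,
\emph{The winding of stationary Gaussian processes},
Probab. Theory Related Fields \textbf{172} (2018), 583--614.

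\bibitem{BN} J.~Buckley and A.~Nishry,
\emph{Gaussian complex zeroes are not always normal: limit theorems on the
disc}, Probab. Math. Phys. \textbf{3} (2022), 675--706.

\bibitem{Feldheim} N.~Feldheim,
\emph{Variance of the number of zeroes of shift-invariant Gaussian analytic
functions}, Israel J. Math. \textbf{227} (2018), 753--792.

\bibitem{Halasz} G.~Hal\'asz,
\emph{Estimates for the concentration function of combinatorial number theory
and probability}, Period. Math. Hungar. \textbf{8} (1977), 197--211.

\bibitem{Hayman} W.~K. Hayman,
\emph{A generalisation of Stirling's formula},
J. Reine Angew. Math. \textbf{196} (1956), 67--95.

\bibitem{Janson} S.~Janson,
\emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{KS} M.~Katori and T.~Shirai,
\emph{Zeros of the i.i.d. Gaussian Laurent series on an annulus: weighted
Szeg\H{o} kernels and permanental-determinantal point processes},
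Comm. Math. Phys. \textbf{392} (2022), 1099--1151.

\bibitem{KN} A.~Kiro and A.~Nishry,
\emph{Fluctuations for zeros of Gaussian Taylor series},
J. London Math. Soc. (2) \textbf{104} (2021), 1172--1203.

\bibitem{Kneser} M.~Kneser,
\emph{Summenmengen in lokalkompakten abelschen Gruppen},
Math. Z. \textbf{66} (1956), 88--110.

\bibitem{NS} F.~Nazarov and M.~Sodin,
\emph{Fluctuations in random complex zeroes: asymptotic normality revisited},
Int. Math. Res. Not. IMRN (2011), no.~24, 5720--5759.

\bibitem{NP} I.~Nourdin and G.~Peccati,
\emph{Normal Approximations with Malliavin Calculus},
Cambridge University Press, 2012.

\bibitem{NR} I.~Nourdin and J.~Rosi\'nski,
\emph{Asymptotic independence of multiple Wiener--It\^o integrals and the
resulting limit laws}, Ann. Probab. \textbf{42} (2014), 497--526.

\bibitem{PV} Y.~Peres and B.~Vir\'ag,
\emph{Zeros of the i.i.d. Gaussian power series: a conformally invariant
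determinantal process}, Acta Math. \textbf{194} (2005), 1--35.

\bibitem{Sodin} M.~Sodin,
\emph{Zeros of Gaussian analytic functions},
Math. Res. Lett. \textbf{7} (2000), 371--381.

\bibitem{ST} M.~Sodin and B.~Tsirelson,
\emph{Random complex zeroes. I. Asymptotic normality},
Israel J. Math. \textbf{144} (2004), 125--149.

\bibitem{Weidl} T.~Weidl,
\emph{On the Lieb--Thirring constants $L_{\gamma,1}$ for $\gamma\ge1/2$},
Comm. Math. Phys. \textbf{178} (1996), 135--146.

\bibitem{ZG} X.~Zhu and F.~Guo,
\emph{Gaussian zero-count fluctuations in annuli}, arXiv:2610.34229 (2026).

\end{thebibliography}

\end{document}
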